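# A SHORT PROOF OF THE WALKER–LIJOI–PRÜNSTER THEOREM ON POSTERIOR RATES OF CONVERGENCE

Claude

*Autonomous unpublished manuscript*

This paper gives an elementary proof of the theorem of Walker, Lijoi and Prünster on posterior convergence rates, with the same constants. On each set of a Hellinger covering, the likelihood ratio is bounded by a product of two factors whose means can be computed directly. No martingale, predictive density, convexity of Hellinger balls or test is needed.

**1. Introduction.** A posterior distribution concentrates around the density $f_0$ generating the data when the prior gives enough mass to densities near $f_0$ and is not too dispersed elsewhere. The second requirement is often expressed through sieves and entropy, as in [2] for consistency and in [4] and [8] for rates. Walker [9] expressed it instead through the sum of the square roots of the prior masses of small Hellinger balls. Walker, Lijoi and Prünster [10] used this sum to find sequences $\varepsilon_n\to0$ for which
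$$
\Pi_n(\{f:h(f,f_0)>\varepsilon_n\})\to0
$$
in probability, where $\Pi_n$ is the posterior and $h$ is the Hellinger distance. Extensions are given in [11].

The difficult step is to control the likelihood ratio integrated over a ball, since this integral is not a product of independent variables. Two methods are in use. In [9] and [10], and in the shorter version of Martin and Hong [6], the integral is written as a telescoping product of ratios involving restricted predictive densities. Convexity keeps these random densities in the ball, and the observations are then removed one at a time by conditioning. Ghosal and van der Vaart [5] use prior-weighted tests instead, whose existence comes from the minimax theory of testing convex hypotheses.

Here that step is replaced by the inequality
$$
(a^2+s)(b^2+s)\ge(ab+s)^2,\qquad a,b\in\mathbb R,\quad s\ge0, \tag{1}
$$
whose two sides differ by $s(a-b)^2$. It is applied before integrating over the prior, so that only means of products of i.i.d. variables have to be evaluated.

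The auxiliary functions to which (1) is applied are closely related to robust testing. Linear combinations of square roots of densities underlie the explicit tests of Birgé [3]; see also [7]. Our two integral identities amount to an expectation bound of the kind proved by Baraud and Birgé [1] for the statistic $(\sqrt g-\sqrt{f_0})/(\sqrt g+\sqrt{f_0})$. Summing square roots over a covering is Walker's idea [9], and the bound for the denominator of the posterior is Lemma 8.1 of [4], which we prove again. The contribution of this paper is the direct proof of Proposition 1. No result from these papers is assumed.

The statement of Theorem 1 in [10] needs one correction. Its two rate sequences are interchanged in the hypotheses, relative to what its proof requires, and the literal statement is false. We prove the theorem with the sequences in their proper places. We also show that the hypotheses exactly as printed give the stated rate up to a constant factor, and that this factor cannot be dropped.

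Section 2 contains the proofs. Section 3 gives the counterexample to the literal statement and checks the covering condition for random Bernstein polynomials.

**2. Posterior convergence rates.** Let $\mathbb F$ be the set of probability densities with respect to a $\sigma$-finite measure $\lambda$ on a Polish space $\mathbb X$, and let $\Pi$ be a prior on $\mathbb F$. As usual, $f(x)$ is taken to be jointly measurable in $(f,x)$. We write $h^2(f,g)=\int(\sqrt f-\sqrt g)^2\,d\lambda$, so that
$$
\int\sqrt{fg}\,d\lambda=1-\tfrac12h^2(f,g). \tag{2}
$$
The observations $X_1,X_2,\ldots$ are i.i.d. with density $f_0$. Their joint law is $F_0^\infty$ and the corresponding expectation is $E$. For any measurable $u\ge0$, not necessarily a density, put $R_n(u)=\prod_{i=1}^nu(X_i)/f_0(X_i)$. By independence,
$$
E R_n(u)=\Big(\int_{\{f_0>0\}}u\,d\lambda\Big)^n\le\Big(\int u\,d\lambda\Big)^n. \tag{3}
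$$
The posterior is
$$
\Pi_n(A)=\frac1{I_n}\int_AR_n(f)\,\Pi(df),\qquad I_n=\int_{\mathbb F}R_n(f)\,\Pi(df).
$$

Let $A_\varepsilon=\{f:h(f,f_0)>\varepsilon\}$. As in the proofs of [10], we cover $A_\varepsilon$ by countably many measurable sets $D_j$ of radius at most $\varepsilon/2$. Precisely, there are densities $g_j$ such that
$$
h(g_j,f_0)\ge\varepsilon\qquad\text{and}\qquad h(f,g_j)\le\varepsilon/2\quad\text{for all }f\in D_j. \tag{4}
$$
For any such covering, set
$$
K_\varepsilon=\sum_j\Pi(D_j)^{1/2}.
$$
A condition on $K_\varepsilon$ is required to hold for some choice of covering. We begin with the numerator of the posterior.

PROPOSITION 1. *For every $n\ge1$ and $\varepsilon>0$,*
$$
E\Big[\Big(\int_{A_\varepsilon}R_n(f)\,\Pi(df)\Big)^{1/2}\Big]\le e^{-n\varepsilon^2/8}K_\varepsilon .
$$

PROOF. Fix $j$, write $g=g_j$ and, for $f\in D_j$, define
$$
u=\tfrac12\big\{f_0+\sqrt{f_0g}\big\},\qquad v_f=\tfrac12\big\{(2\sqrt f-\sqrt g)^2+\sqrt{f_0g}\big\}.
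$$
Inequality (1), with $a=\sqrt{f_0}$, $b=2\sqrt f-\sqrt g$ and $s=\sqrt{f_0g}$, says that $uv_f\ge f_0f$. Hence
$$
R_n(f)\le R_n(u)\,R_n(v_f).
$$
Expanding the square and using (2) and (4), we get
$$
\int u\,d\lambda=1-\tfrac14h^2(g,f_0)\le e^{-\varepsilon^2/4},\qquad
\int v_f\,d\lambda=1+h^2(f,g)-\tfrac14h^2(g,f_0)\le1 .
$$
Since $u$ does not depend on $f$, the Cauchy–Schwarz inequality and (3) give
$$
E\Big[\Big(\int_{D_j}R_n(f)\,\Pi(df)\Big)^{1/2}\Big]
\le\Big(ER_n(u)\int_{D_j}ER_n(v_f)\,\Pi(df)\Big)^{1/2}
\le e^{-n\varepsilon^2/8}\,\Pi(D_j)^{1/2}.
$$
Sum over $j$ and use the subadditivity of the square root. $\square$

The denominator is handled as in [4]. Let
$$
B(\delta,f_0)=\Big\{f:\int f_0\log(f_0/f)\,d\lambda\le\delta^2,\ \int f_0\{\log(f_0/f)\}^2\,d\lambda\le\delta^2\Big\},
$$
and suppose that $B=B(\delta,f_0)$ has positive prior mass. The variables
$$
Y_i=\frac1{\Pi(B)}\int_B\log\frac{f_0(X_i)}{f(X_i)}\,\Pi(df)
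$$
are i.i.d., with $EY_i^2\le\delta^2$ and $EY_i\le\delta^2$ by Jensen's inequality and Fubini's theorem. Jensen's inequality also gives $I_n\ge\Pi(B)\exp(-\sum_{i=1}^nY_i)$. In particular $I_n$, which is almost surely finite by (3), is almost surely positive. Chebyshev's inequality for $\sum_{i=1}^nY_i$ now yields, for every $c>0$,
$$
F_0^\infty\big(I_n<\Pi(B)\,e^{-(1+c)n\delta^2}\big)\le\frac1{c^2n\delta^2}. \tag{5}
$$

The two bounds combine to give the theorem of [10]. The condition on $\phi$ is the one reached in the proof given there.

THEOREM 1. *Let $\varepsilon_n$ and $\delta_n$ be positive, with $n\delta_n^2\to+\infty$, and assume that*

(i) $e^{-n\varepsilon_n^2/16}K_{\varepsilon_n}\to0$;

(ii) $\Pi\{B(\delta_n,f_0)\}\ge\exp(-Cn\delta_n^2)$ *for a constant $C>0$.*

*If $\delta_n\le\phi\varepsilon_n$, where $(1+C)\phi^2<1/8$, then $\Pi_n(A_{\varepsilon_n})\to0$ in $F_0^\infty$-probability.*

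PROOF. Define $c>0$ by $(1+C+c)\phi^2=1/8$. By (ii) and (5), we have $I_n\ge e^{-n\varepsilon_n^2/8}$ outside an event of probability at most $1/(c^2n\delta_n^2)$. When this lower bound holds,
$$
\Pi_n(A_{\varepsilon_n})\le\Pi_n(A_{\varepsilon_n})^{1/2}\le e^{n\varepsilon_n^2/16}\Big(\int_{A_{\varepsilon_n}}R_n(f)\,\Pi(df)\Big)^{1/2}.
$$
Therefore, by Proposition 1 and (i),
$$
E\,\Pi_n(A_{\varepsilon_n})\le\frac1{c^2n\delta_n^2}+e^{-n\varepsilon_n^2/16}K_{\varepsilon_n}\to0.\qquad\square
$$

The statement printed in [10] has $\delta_n$ in (i) and $\varepsilon_n$ in (ii). Those hypotheses are covered as follows.

COROLLARY 1. *Let $0<\delta_n\le\varepsilon_n$ and $n\varepsilon_n^2\to+\infty$. If $e^{-n\delta_n^2/16}K_{\delta_n}\to0$ and $\Pi\{B(\varepsilon_n,f_0)\}\ge\exp(-Cn\varepsilon_n^2)$ for a constant $C>0$, then $\Pi_n(A_{M\varepsilon_n})\to0$ in $F_0^\infty$-probability for every $M>\sqrt{8(1+C)}$.*

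PROOF. Intersect the sets defining $K_{\delta_n}$ with $A_{M\varepsilon_n}$, and take any member of each nonempty intersection as its center. These sets cover $A_{M\varepsilon_n}$ and have diameter at most $\delta_n\le M\varepsilon_n/2$. They therefore satisfy (4) with $\varepsilon=M\varepsilon_n$, and give $K_{M\varepsilon_n}\le K_{\delta_n}$. Apply Theorem 1 to the pair $(M\varepsilon_n,\varepsilon_n)$ with $\phi=1/M$. $\square$

The constants in [10] correspond to the radius $\varepsilon/2$, but the argument works for any radius $\theta\varepsilon$ in (4), where $0<\theta<1$. Take
$$
u=\theta f_0+(1-\theta)\sqrt{f_0g},\qquad v_f=\theta^{-1}\{\sqrt f-(1-\theta)\sqrt g\}^2+(1-\theta)\sqrt{f_0g}.
$$
Again $uv_f\ge f_0f$ by (1), while (2) gives
$$
\int u\,d\lambda\le1-\tfrac12(1-\theta)\varepsilon^2,\qquad\int v_f\,d\lambda\le1+(1-\theta)(\theta-\tfrac12)\varepsilon^2 .
$$
The product of these bounds is at most $\exp\{-(1-\theta)^2\varepsilon^2\}$. Thus Proposition 1 and Theorem 1 hold with $(1-\theta)^2/2$ and $(1-\theta)^2/4$ in place of $1/8$ and $1/16$.

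**3. Illustrations.** The first example shows that the factor $M$ in Corollary 1 cannot be replaced by $1$, however small $\delta_n/\varepsilon_n$ is. The second shows how condition (i) is verified in an infinite-dimensional model. Neither is used in the proofs above.

3.1. *A Bernoulli model.* Let $\lambda$ be counting measure on $\{0,1\}$ and, for $t\ge0$, put $f_t(0)=e^{-t}$ and $f_t(1)=1-e^{-t}$. The true density is $f_0$, so all observations equal $0$ almost surely. Then
$$
R_n(f_t)=e^{-nt},\qquad h^2(f_t,f_0)=2(1-e^{-t/2}),
$$
and the two integrals defining $B(\delta,f_0)$ equal $t$ and $t^2$. Let $\Pi$ be the law of $f_T$, where $P(T\le t)=e^{-1/t}$ for $t>0$. Take $\varepsilon_n^2=1/(6\sqrt n)$ and $\delta_n=n^{-1/3}$. Both sequences tend to zero, $n\varepsilon_n^2$ and $n\delta_n^2$ diverge, and $\delta_n/\varepsilon_n\to0$.

The prior mass condition of Corollary 1 holds with $C=36$, because
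$$
\Pi\{B(\varepsilon_n,f_0)\}\ge P(T\le\varepsilon_n^2)=e^{-6\sqrt n}=e^{-36n\varepsilon_n^2}.
$$
The square roots of the densities in $A_\delta$ form an arc of the unit circle of length at most $\pi/2$. Cutting it into arcs of length at most $\delta/2$ gives $K_\delta\le1+\pi/\delta$. Hence $e^{-n\delta_n^2/16}K_{\delta_n}\to0$, and the same is true if $\delta_n=\phi\varepsilon_n$ for any fixed $\phi>0$.

On the other hand, $I_n\ge e^{-\sqrt n}P(T\le n^{-1/2})=e^{-2\sqrt n}$. If $t>2\varepsilon_n^2$, then $h^2(f_t,f_0)>2(1-e^{-\varepsilon_n^2})\ge\varepsilon_n^2$. Since $R_n(f_t)\le1$, it follows that
$$
1-\Pi_n(A_{\varepsilon_n})\le e^{2\sqrt n}P(T\le2\varepsilon_n^2)=e^{-\sqrt n}.
$$
So the hypotheses printed in [10] hold, yet $\Pi_n(A_{\varepsilon_n})\to1$ almost surely.

3.2. *Random Bernstein polynomials.* This prior selects an order $k$ with probability $p_k$ and then a random probability vector $w=(w_1,\ldots,w_k)$. The resulting density is $f_w=\sum_{j=1}^kw_j\beta_{j,k}$, where $\beta_{j,k}$ is the beta density with parameters $j$ and $k-j+1$. Assume, as in [10], that $p_k\le k^{-4k}$ for large $k$. Let $S_k$ be the set of densities that have such a representation of order $k$ and none of smaller order. Then $\Pi(S_k)\le\sum_{l\ge k}p_l\le L^2k^{-2k}$ for some constant $L$.

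The Cauchy–Schwarz inequality gives $\sqrt{f_wf_{w'}}\ge\sum_j\sqrt{w_jw_j'}\,\beta_{j,k}$. By (2), $h(f_w,f_{w'})$ is therefore at most the Euclidean distance between the unit vectors $\sqrt w$ and $\sqrt{w'}$. For $\varepsilon\le1$, comparison of volumes shows that the unit sphere of $\mathbb R^k$ can be covered by at most $(1+8/\varepsilon)^k\le(9/\varepsilon)^k$ balls of radius $\varepsilon/4$. Thus $S_k\cap A_\varepsilon$ splits into at most $(9/\varepsilon)^k$ disjoint sets of diameter at most $\varepsilon/2$. Since $\mathbb F$ is separable, the rest of $A_\varepsilon$ splits into countably many such sets, all of prior mass zero. Applying Cauchy–Schwarz for each $k$, we obtain
$$
K_\varepsilon\le\sum_{k\ge1}(9/\varepsilon)^{k/2}\,\Pi(S_k)^{1/2}\le L\sum_{k\ge1}\frac{(3/\sqrt\varepsilon)^k}{k!}\le L\,e^{3/\sqrt\varepsilon}.
$$
Condition (i) thus holds whenever $\varepsilon_n\to0$ and $n^{2/5}\varepsilon_n\to+\infty$. In particular, if (ii) holds with $\delta_n$ of order $(\log n/n)^{1/3}$, the posterior converges at that rate, in agreement with [10]. Weaker tail conditions on $p_k$ are treated in [11].
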